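\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\newcommand{\SExt}{\mathcal{E}xt}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}

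\begin{document}

\title[Critical points and Chern classes of logarithmic forms]
{Critical points and Chern classes of logarithmic forms:
a short proof of the Denham--Schulze formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Denham and Schulze for the Chern
polynomial of logarithmic $1$-forms along a locally tame projective arrangement
with zero-dimensional non-free locus. All coefficients are read off from the
quotient of the twisted sheaf of $1$-forms by one explicit section. No
logarithmic forms of higher degree are needed, and the formula of
Musta\c{t}\u{a} and Schenck for locally free arrangements is obtained as a
special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Saito's logarithmic forms~\cite{Sai80} are defined algebraically, but along a
hyperplane arrangement they carry information about the topology of the
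complement. For a locally free arrangement $\PP\A$ in $\PP^d$, Musta\c{t}\u{a}
and Schenck~\cite{MuSc01} identified the Chern polynomial of
$\Omega^1(\PP\A)(1)$ with the Poincar\'e polynomial
$\pi(\PP\A,t)=\sum_ib_it^i$. Denham and Schulze~\cite[Thm.~5.13]{DS12} allowed
finitely many non-free points, and proved for locally tame $\PP\A$ that
\[
c_t(\Omega^1(\PP\A)(1))=\pi(\PP\A,t)+N(\PP\A)t^d,
\]
where $N(\PP\A)$ is the length of $\SExt^1(\Omega^1(\PP\A),\O)$. The purpose of
this note is to give a simpler proof of their result (Theorem~\ref{th:main}).

The argument in \cite{DS12} takes the coefficients of degree less than $d$ from
\cite{MuSc01}, which in turn rests on the Solomon--Terao formula. The top
coefficient comes from the Euler characteristic of a complex
$(\Omega^\bullet(\PP\A),\omega_\lambda)$. Evaluating it requires Orlik and
Terao's computation of the cohomology~\cite{OT95}, a comparison of $\Omega^p$
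with $\bigwedge^p\Omega^1$ by Lebelt's resolutions, a duality for the term where
this comparison fails, and an extension of the Borel--Serre formula. The locally
free case has since been reproved by Aluffi~\cite{Alu12}, using blow-ups, and by
Liao~\cite{Lia12}, using the logarithmic comparison theorem. Pham~\cite{Pha14}
deduced a formula for logarithmic derivations from \cite{DS12}. We know of no
other proof in the presence of non-free points.

Our approach is to divide by a section. Let $f$ be the equation of $\A$, of
degree $n$, and let $h$ be a generic linear form. In \S\ref{sec:forms} we study
the sheaf
\[
\Q=\Omega^1(\PP\A)(1)/\O s,\qquad s=h\,\dd\log(f/h^n),
\]
which has rank $d-1$ and the same Chern polynomial as $\Omega^1(\PP\A)(1)$. On
the hyperplane $h=0$ it restricts to the twisted sheaf of logarithmic forms of
the induced arrangement, so its lower Chern classes are known by induction. Its
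top Chern class is the length of $\SExt^1(\Q,\O)$, as we see in
\S\ref{sec:chern}. The critical points of $f/h^n$ contribute $b_d$ to this
length, and the non-free points contribute $N(\PP\A)$. Beyond basic facts on
Chern classes and local degrees, we use three textbook results: the
Orlik--Solomon formula for Betti numbers, the Poincar\'e--Hopf theorem, and the
exactness of the Buchsbaum--Rim complex.

The ingredients have precedents. Generic slices and critical points both appear
in \cite{DS12}, and our Chern character calculation is akin to their
Borel--Serre formula. The count in Proposition~\ref{prp:count} is essentially
Dimca and Papadima's formula for the degree of the gradient map~\cite{DP03}. It
is a variant of Varchenko's conjecture, proved by Orlik and Terao~\cite{OT95} and
by Silvotti~\cite{Sil96}, one of whose arguments is Morse-theoretic.
Proposition~\ref{prp:top} is due to Hartshorne~\cite[Prop.~2.6]{Har80} for
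$d=3$. In general it also follows from the Thom--Porteous
formula~\cite[Thm.~14.4]{Ful98} and the theory of Buchsbaum--Rim
multiplicities~\cite{BR64}; compare \cite[Rem.~1.3]{Gaf05} and \cite{Che26}. We
prove both propositions directly. Our contribution is the reduction of the
theorem to them by means of $\Q$.

\section{Log forms and critical points}\label{sec:forms}

\subsection{Generic hyperplanes}

Let $\A$ be a set of $n\geq1$ linear hyperplanes in $V=\C^\ell$, with reduced
equation $f$, and let $\PP\A$ be the arrangement it defines in $\PP V=\PP^d$,
where $d=\ell-1$. We do not require $\A$ to be essential. Throughout this
section, $d\geq2$. On an affine chart $\{x=1\}$, $x\in V^*$, we trivialize
$\O(1)$ by $x$ and regard homogeneous polynomials as functions.

The sheaf $\Omega^1(\PP\A)$ consists of the rational $1$-forms $\eta$ for which
$f\eta$ and $f\,\dd\eta$ are regular; equivalently, $f\eta$ and
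$\dd f\wedge\eta$ are regular. A local vector field $\delta$ is
\emph{logarithmic} if $\delta(f)/f$ is regular. In that case
$\ideal{\delta,\eta}$ is regular for all $\eta\in\Omega^1(\PP\A)$. Indeed,
$\ideal{\delta,\eta}\dd f=\delta(f)\eta-\iota_\delta(\dd f\wedge\eta)$ is
regular, and $\dd f$ is non-zero at a general point of each hyperplane.

Fix a hyperplane $H_0=\{h=0\}$ that contains no non-zero flat of the
intersection lattice $L(\A)$. Write $\A^{H_0}$ for the arrangement induced on
$H_0$, and set
\[
W=\PP V\setminus(\PP\A\cup\PP H_0).
\]
Let $\pi(\PP\A,t)=\sum_{i=0}^db_it^i$ be the Poincar\'e polynomial of
$\PP V\setminus\PP\A$. The Orlik--Solomon formula
\cite[Prop.~5.1, Thm.~5.93]{OT92} expresses it by the M\"obius function:
\[
(1+t)\pi(\PP\A,t)=\sum_{X\in L(\A)}\mu(X)(-t)^{\codim X}.
\]
The lattices $L(\A)$ and $L(\A^{H_0})$ agree in codimension less than $d$. This
gives the first equality below, and the second follows by additivity of the
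Euler characteristic:
\begin{equation}\label{eq:betti}
\pi(\PP\A^{H_0},t)=\sum_{i=0}^{d-1}b_it^i,\qquad\chi(W)=(-1)^db_d.
\end{equation}

The following vector fields control both the algebra and the topology along the
boundary of $W$.

\begin{lem}\label{lem:field}
Let $p\in\PP V\setminus W$. In a suitable chart there is a logarithmic vector
field $\delta$ near $p$ such that $\xi=h\delta$ vanishes at $p$, the functions
$\xi(f)/f$ and $\xi(h)/h$ are regular at $p$, and their values at $p$ are zero
and a positive integer, in some order.
\end{lem}

\begin{proof}
In affine coordinates $z_1,\dots,z_d$ centered at $p$, write $f=vg$, where
$v(p)\neq0$ and $g$ is the product of the $m$ linear factors vanishing at $p$.
If $\xi$ vanishes at $p$, then so does $\xi(v)/v$.

If $p\notin\PP H_0$, then $m>0$. Use the chart $\{h=1\}$ and the Euler field
$\delta=\sum_iz_i\p_i$. The two values are $m$ and $0$.

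If $p\in\PP H_0$, the smallest flat containing $p$ does not lie in $H_0$. Its
projectivization therefore contains a line through $p$ transversal to $\PP H_0$.
Taking this line as the $z_1$-axis, we may assume
\begin{equation}\label{eq:product}
h=z_1,\qquad g=g(z_2,\dots,z_d).
\end{equation}
Use $\delta=\p_1$. The two values are $0$ and $1$.
\end{proof}

\subsection{The quotient sheaf}

Consider the form
\[
\omega=\dd\log(f/h^n)=\frac{\dd f}f-n\frac{\dd h}h,
\]
and let $Z\subset W$ be its scheme of zeros. The product $s=h\omega$ is a
non-zero global section of $\Omega^1(\PP\A)(1)$, so it defines an exact sequence
\begin{equation}\label{eq:Q}
0\longrightarrow\O\overset{s}{\longrightarrow}\Omega^1(\PP\A)(1)
\longrightarrow\Q\longrightarrow0.
\end{equation}

\begin{prp}\label{prp:Q}\
\begin{enumerate}
\item\label{Qa} The sequence \eqref{eq:Q} splits near each point of
$\PP V\setminus W$.
\item\label{Qb} The scheme $Z$ is finite, and there is an exact sequence
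\[
0\longrightarrow\O_Z\longrightarrow\SExt^1(\Q,\O)\longrightarrow
\SExt^1(\Omega^1(\PP\A)(1),\O)\longrightarrow0.
\]
\item\label{Qc} $\Q|_{\PP H_0}\cong\Omega^1(\PP\A^{H_0})(1)$.
\end{enumerate}
\end{prp}

\begin{proof}
By Lemma~\ref{lem:field}, the function
$\ideal{\delta,s}=\xi(f)/f-n\,\xi(h)/h$ is a unit at $p$. So contraction with
$\delta$, divided by this unit, gives the splitting in \eqref{Qa}.

It follows that the dual map $s^\vee$ is surjective at all points outside $W$.
On $W$ its cokernel is $\O_Z$ by definition. Hence $Z$ is closed in $\PP V$, and
it is finite because it misses a hyperplane. Dualizing \eqref{eq:Q} now gives
\eqref{Qb}.

For \eqref{Qc}, use the coordinates \eqref{eq:product} at $p\in\PP H_0$. A form
$\eta$ with $g\eta$ polynomial can be written as
$a\,\dd z_1+\sum_kz_1^k\eta_k$, where the $\eta_k$ are forms in $z_2,\dots,z_d$
alone. It is logarithmic along $g=0$ exactly when $a=\ideal{\p_1,\eta}$ is
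regular and each $\eta_k$ is logarithmic. Thus pulling back forms to $\PP H_0$
is a surjection
\[
\Omega^1(\PP\A)(1)|_{\PP H_0}\longrightarrow\Omega^1(\PP\A^{H_0})(1)
\]
whose kernel is generated near $p$ by $\dd z_1$. The section
$s=z_1\,\dd f/f-n\,\dd z_1$ restricts to $-n\,\dd z_1$, so it generates this
kernel.
\end{proof}

\subsection{The number of critical points}

The Poincar\'e--Hopf theorem \cite[\S6]{Mil65} says that, for a vector field
with isolated zeros on a compact manifold $M$ which points outward along the
boundary, the indices add up to $\chi(M)$. We apply it to real $1$-forms by
choosing a metric.

\begin{prp}\label{prp:count}
The scheme $Z$ has length $b_d$.
\end{prp}

\begin{proof}
The function $\rho=\log\bigl(\|x\|^{2n+2}/|f(x)h(x)|^2\bigr)$ is smooth on $W$
and tends to $+\infty$ at the boundary. Consider the $(1,0)$-forms
\[
\theta_\tau=(1-\tau)\,\p\rho+\sqrt{-1}\,\tau\,\omega,\qquad0\leq\tau\leq1.
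\]
In a chart, $\p\rho$ differs from $-\dd f/f-\dd h/h$ by a form that is smooth on
the whole chart. So, for $p$ and $\xi$ as in Lemma~\ref{lem:field}, both
$\ideal{\xi,\p\rho}$ and $\ideal{\xi,\omega}$ extend continuously to $p$ with
non-zero \emph{real} values. Therefore $\ideal{\xi,\theta_\tau}$ is non-zero at
$p$ for every $\tau$, and hence on a neighborhood of $p$ independent of
$\tau\in[0,1]$. It follows that the zeros of all the $\theta_\tau$ lie in a
compact subset of $W$, and so in $\{\rho<c\}$ for some $c$.

A $(1,0)$-form has the same zeros as its real part, and
$\re\theta_0=\frac12\dd\rho$. Thus $\rho$ has no critical values $\geq c$, and
$M=\{\rho\leq c+1\}$ is a compact manifold with boundary and a deformation
retract of $W$. Now let $\tau\colon W\to[0,1]$ be a smooth function equal to $1$
where $\rho\leq c$ and to $0$ where $\rho\geq c+1$. Then $\re\theta_\tau$ points
outward along $\p M$, and it vanishes exactly on $Z$.

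Near $q\in Z$, write $\theta_\tau=\sqrt{-1}\,\omega=\sum_ig_i\,\dd z_i$ with
$g_i$ holomorphic. The index of the real part is the local degree of
$(\bar g_1,\dots,\bar g_d)$, which is $(-1)^d$ times that of $(g_1,\dots,g_d)$.
The latter is the length of $\O_q/\ideal{g_1,\dots,g_d}=\O_{Z,q}$ (see
\cite[Ch.~5, \S2]{GH78}). Hence $(-1)^d\length Z=\chi(M)=\chi(W)$, and
\eqref{eq:betti} finishes the proof.
\end{proof}

\section{Chern classes}\label{sec:chern}

We regard Chern classes on $\PP^d$ as integers, and the Chern polynomial $c_t$
and Chern character $\ch_t$ as elements of $\C[t]/\ideal{t^{d+1}}$. A sheaf of
finite length $k$ has Chern character $kt^d$.

\subsection{Buchsbaum--Rim resolutions}

Let $\psi\colon A\to B$ be a map of vector bundles of ranks $a>b\geq1$ on a
smooth complex variety, surjective outside a closed set of codimension at least
$a-b+1$. Then the cokernel of $\psi$ is resolved by the Buchsbaum--Rim complex
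\begin{equation}\label{eq:BR}
0\to C_{a-b-1}\to\cdots\to C_0\to A\to B,\qquad
C_j=\textstyle\bigwedge^{b+1+j}A\otimes S^jB^\vee\otimes\det B^\vee;
\end{equation}
see \cite[Thm.~A2.10]{Eis95} or \cite[Thm.~B.2.2]{Laz04}.

\begin{prp}\label{prp:top}
Let $\M$ be a coherent sheaf of rank $d-1$ on $\PP^d$, $d\geq2$, which is
locally free outside a finite set and whose stalks have projective dimension at
most one. Then
\[
c_d(\M)=\length\SExt^1(\M,\O).
\]
\end{prp}

\begin{proof}
Factor $c_t(\M)=\prod_{i=1}^d(1+\gamma_it)$ with $\gamma_i\in\C$. Set
$y_i=e^{\gamma_it}$, and let $\sigma_k$ be the $k$th elementary symmetric
function of $y_1,\dots,y_d$. Since $\M$ has rank $d-1$,
\begin{equation}\label{eq:ch}
\ch_t(\M)=\sum_iy_i-1,\qquad
\ch_{-t}(\M)=\frac{\sigma_{d-1}-\sigma_d}{\sigma_d},\qquad
\ch_t(\det\M)=\sigma_d.
\end{equation}

Choose a resolution $0\to\E\to\F\to\M\to0$ by non-zero vector bundles. The dual
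map $\F^\vee\to\E^\vee$ has cokernel $\SExt^1(\M,\O)$, which has finite support.
So \eqref{eq:BR} applies, with
$C_j\cong\bigwedge^{d-2-j}\F\otimes S^j\E\otimes(\det\M)^\vee$, and yields
\begin{equation}\label{eq:chExt}
\ch_t\SExt^1(\M,\O)=-\ch_{-t}(\M)+\Lambda_{d-2}/\sigma_d,
\end{equation}
where $\Lambda_{d-2}$ is the coefficient of $u^{d-2}$ in
\[
\Lambda(u)=\sum_i\ch_t({\textstyle\bigwedge^i\F})u^i\cdot
\sum_j\ch_t(S^j\E)(-u)^j
=\frac{\prod_i(1+ue^{\alpha_it})}{\prod_j(1+ue^{\beta_jt})}.
\]
Here $\alpha_i$ and $\beta_j$ are the Chern roots of $\F$ and $\E$. We have
$\log\Lambda(u)=-\sum_{k\geq1}\ch_{kt}(\M)(-u)^k/k$, and
$\ch_{kt}(\M)=\sum_iy_i^k-1$. Therefore $\Lambda(u)=\prod_i(1+uy_i)/(1+u)$, and
$\Lambda_{d-2}=\sigma_{d-2}-\sigma_{d-3}+\cdots\pm\sigma_0$. Substituting this
and \eqref{eq:ch} into \eqref{eq:chExt} gives
\[
\ch_t\SExt^1(\M,\O)
=\frac{\sigma_d-\sigma_{d-1}+\sigma_{d-2}-\cdots\pm\sigma_0}{\sigma_d}
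=\prod_{i=1}^d(1-e^{-\gamma_it})=c_d(\M)t^d.\qedhere
\]
\end{proof}

\subsection{The Denham--Schulze formula}

We use the terminology of \cite[Defs.~2.13, 5.10]{DS12}.

\begin{dfn}
The \emph{non-free locus} of $\PP\A$ is the set of points at which
$\Omega^1(\PP\A)$ is not locally free. When it is finite, we put
\[
N(\PP\A)=\length\SExt^1(\Omega^1(\PP\A),\O).
\]
The arrangement is \emph{locally tame} if, for every $p$, its sheaf of
logarithmic $p$-forms admits a locally free resolution of length at most $p$.
\end{dfn}

Only the condition for $p=1$ enters the proof.

\begin{thm}[\cite{DS12}]\label{th:main}
Let $\PP\A$ be a non-empty arrangement in $\PP^{\ell-1}$ whose non-free locus is
finite, possibly empty. Suppose that $\PP\A$ is locally tame, or just that the
stalks of $\Omega^1(\PP\A)$ have projective dimension at most one. Then, in
$\ZZ[t]/\ideal{t^\ell}$,
\begin{equation}\label{eq:main}
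c_t(\Omega^1(\PP\A)(1))=\pi(\PP\A,t)+N(\PP\A)t^{\ell-1}.
\end{equation}
\end{thm}

A locally free arrangement satisfies the hypotheses, with $N(\PP\A)=0$. Every
arrangement in $\PP^3$ satisfies them too, since $\Omega^1(\PP\A)$ is reflexive
(see \cite[(1.7)]{Sai80} and \cite[Prop.~1.3, Cor.~1.4]{Har80}).

\begin{cor}
Formula \eqref{eq:main} holds for all non-empty arrangements in $\PP^3$. For
locally free arrangements in any dimension, it reduces to the
Musta\c{t}\u{a}--Schenck formula $c_t(\Omega^1(\PP\A)(1))=\pi(\PP\A,t)$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use induction on $d=\ell-1$. There is nothing to prove for $d=0$. For $d=1$
we have $\Omega^1(\PP\A)(1)\cong\O(n-1)$ and $\pi(\PP\A,t)=1+(n-1)t$.

Let $d\geq2$, and choose $H_0$ as in \S\ref{sec:forms} so that $\PP H_0$ also
misses the non-free locus. By \eqref{eq:Q}, we have
$c_t(\Omega^1(\PP\A)(1))=c_t(\Q)$, the rank of $\Q$ is $d-1$, and its stalks
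have projective dimension at most one. The sequence \eqref{eq:Q} splits locally
outside $Z$, by Proposition~\ref{prp:Q}.\eqref{Qa}. So $\Q$ is locally free
outside the union of $Z$ and the non-free locus, which is a finite set disjoint
from $\PP H_0$.

In particular, the Chern classes of $\Q$ restrict to those of the vector bundle
$\Q|_{\PP H_0}$. By Proposition~\ref{prp:Q}.\eqref{Qc}, this bundle is
$\Omega^1(\PP\A^{H_0})(1)$, so $\PP\A^{H_0}$ is locally free. The induction
hypothesis and \eqref{eq:betti} give
\[
c_i(\Q)=b_i\qquad\text{for }i<d.
\]
Finally, Propositions~\ref{prp:top}, \ref{prp:Q}.\eqref{Qb} and \ref{prp:count}
give, in turn,
\[
c_d(\Q)=\length\SExt^1(\Q,\O)=\length Z+N(\PP\A)=b_d+N(\PP\A).\qedhere
\]
\end{proof}

\begin{exa}
Let $f=xyzw(x+y+z)$ on $\PP^3$, so that $\pi(\PP\A,t)=1+4t+6t^2+3t^3$. The
arrangement has normal crossings except at $P=(0:0:0:1)$. The four forms
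$\dd\log(\alpha/w)$, for $\alpha=x,y,z,x+y+z$, give a sequence
\[
0\longrightarrow\O\xrightarrow{(x,\,y,\,z,\,-x-y-z)}\O(1)^4\longrightarrow
\Omega^1(\PP\A)(1)\longrightarrow0.
\]
It is exact away from $P$, and hence everywhere, since $\Omega^1(\PP\A)$ and the
cokernel of the first map are both reflexive. Thus $N(\PP\A)=1$ and
$c_t(\Omega^1(\PP\A)(1))=1+4t+6t^2+4t^3$. Here $\Q$ has rank two, and
$c_3(\Q)=4$ counts the three critical points of $f/h^5$ together with $P$.
\end{exa}

\end{document}
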